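\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cont}{\mathcal{C}}
\newcommand{\Stop}{\mathcal{S}}
\newcommand{\SP}{\mathbb{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\conv}{conv}

\title[On the Green and Martin kernel equations]{On the Green and Martin kernel equations for optimal stopping of the Wiener process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christensen, Crocce, Mordecki and Salminen characterized bounded continuation sets for the $d$-dimensional Wiener process by an integral equation with exponential kernels. They proved its equivalence to the usual Green kernel equation by means of Martin boundary asymptotics and Helgason's support theorem. We give a short proof that uses neither. The exponential integrals are, up to a positive factor, the Laplace transform of the Green potential along a hyperplane, and both implications can be read off from this identity. We also show by counterexamples that the connectedness hypothesis in the last part of the original theorem needs a correction, and we prove that part in corrected form.
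\end{abstract}
\maketitle

\section{Introduction and preliminaries}

Optimal stopping sets can rarely be computed in closed form, and they are therefore often described as solutions of integral equations. The monograph of Peskir and Shiryaev \cite{PS} gives a general account. For perpetual problems such equations come from potential theory. Salminen \cite{S} used the Martin representation in dimension one, and Christensen and Salminen \cite{CS} used the Riesz representation in several dimensions.

For the discounted Wiener process, Christensen, Crocce, Mordecki and Salminen \cite{CCMS} showed that the Green kernel in these equations can be replaced by exponential functions. This is their main result (Theorems 3.5 and 3.7 and Corollary 3.8; numbering and wording refer to the arXiv version), and it is the subject of the present paper. They prove one implication by identifying the Martin boundary from the asymptotics of Bessel functions. For the other, they show that the Green potential decays rapidly and has vanishing integrals over hyperplanes, and then apply Helgason's support theorem for the Radon transform \cite{H}. Christensen and Fischer \cite{CF} later derived a finite horizon analogue of the equation and proved uniqueness in the one-dimensional, one-sided case.

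Closely related statements are classical for the Helmholtz equation, where they describe nonradiating sources; see Devaney and Wolf \cite{DW}. The methods of that field can be adapted to the present setting. One of them is Rellich's lemma, which rests on spherical harmonics and Bessel asymptotics \cite{CK}. Another divides an entire Fourier transform by the symbol of the operator and uses Paley--Wiener theory, see \cite[Section 7.3]{Ho} and \cite{V}. A third, the closest to ours, is Weyl's expansion of the Green kernel in plane waves on a half-space \cite{W}. Using it here would require extending the hypothesis from real to complex exponents. We work instead with the real counterpart of Weyl's formula, in which the hypothesis can be used as it stands. For one-dimensional first passage problems, a comparable equivalence between Volterra and Fredholm equations is given by Jaimungal, Kreinin and Valov \cite{JKV}.

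\subsection{Preliminaries and summary of the proof}

Let $W$ be a standard Wiener process in $\R^d$, with generator $\LL=\frac12\Delta$, and let $r>0$. The Green kernel is
\begin{equation}\label{eq:kernel}
G_r(x,y)=\int_0^\infty e^{-rt}(2\pi t)^{-d/2}e^{-\|x-y\|^2/(2t)}\,dt.
\end{equation}
Let $C$ be a bounded measurable set, with complement $S$ and closed convex hull $\conv(C)$. For a function $f$ integrable on $C$, put
\[
f_C(x)=\int_C G_r(x,y)f(y)\,dy,\qquad M_C(a)=\int_C e^{a\cdot y}f(y)\,dy.
\]
In the terminology of \cite{CCMS}, the \emph{Green kernel equation} for $S$ is
\begin{equation}\label{eq:green}
f_C(x)=0\quad\text{for all }x\in S,
\end{equation}
and the \emph{Martin kernel equation} for $S$ is
\begin{equation}\label{eq:martin}
M_C(a)=0\quad\text{for all }a\in B_{2r}:=\{a\in\R^d:\|a\|^2=2r\}.
\end{equation}
In the stopping problem $V(x)=\sup_\tau\E_x(e^{-r\tau}g(W_\tau))$ one takes $f=(r-\LL)g$, and $S$ is a candidate for the stopping set $\Stop=\{V=g\}$.

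The proof has two steps.
\begin{enumerate}
\item A Gaussian integration shows that $M_C$, restricted to a hemisphere of $B_{2r}$, is a positive factor times the Laplace transform of $f_C$ along a hyperplane.
\item A function vanishes if and only if its Laplace transform does. Hence \eqref{eq:martin} is equivalent to the vanishing of $f_C$ outside $\conv(C)$.
\end{enumerate}
In \cite{CCMS} each hyperplane is paired only with the vector $a$ normal to it. This gives one number per hyperplane, and Helgason's theorem is needed to recover $f_C$ from these numbers. We fix the hyperplane and let $a$ tilt, which determines $f_C$ on that hyperplane directly.

To pass from the exterior of $\conv(C)$ to all of $S$ we use analytic continuation, as \cite{CCMS} does. This step is stated there for every closed connected $S$, and in that generality it is false (Section \ref{sec:examples}). The reason is that $f_C$ need only be analytic in the interior of $S$. We therefore require $S$ to be a \emph{closed domain}, that is, the closure of a connected open set. Equivalently, $S$ is closed and its interior is connected and dense in $S$. This covers the application in \cite{CCMS}, and it is the only hypothesis that we strengthen.

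We use three textbook facts. Their short proofs are included in the appendix.
\begin{enumerate}[(F1)]
\item \emph{The one-dimensional Green kernel.} For $\kappa>0$ and $s\in\R$,
\[
\int_0^\infty e^{-\kappa^2t/2}\,\frac{e^{-s^2/(2t)}}{\sqrt{2\pi t}}\,dt=\frac{e^{-\kappa|s|}}{\kappa}.
\]
\item \emph{Uniqueness of Laplace transforms.} If $\int_{\R^m}e^{\xi\cdot z}v(z)\,dz$ converges absolutely and equals zero for all $\xi$ in a nonempty open subset of $\R^m$, then $v=0$ almost everywhere.
\item \emph{Regularity of potentials.} The function $f_C$ is real analytic in the interior of $S$. If $f$ is bounded on $C$, then $f_C$ is continuous on $\R^d$.
\end{enumerate}

\section{The Martin kernel equation as a Laplace transform}

\subsection{Equivalence of the two equations}

We write points of $\R^d$ as $y=(y',y_d)\in\R^{d-1}\times\R$. If $d=1$, integration over $\R^{d-1}$ means evaluation at its single point. For $\xi=0$ the following lemma is, up to the constant, \cite[Lemma 3.6]{CCMS}.

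\begin{lemma}\label{lem:plane}
Let $a=(\xi,\kappa)\in B_{2r}$ with $\kappa>0$, and let $y_d<b$. Then
\begin{equation}\label{eq:plane}
\int_{\R^{d-1}}e^{\xi\cdot z}\,G_r((z,b),y)\,dz=\frac{e^{-\kappa b}}{\kappa}\,e^{a\cdot y}.
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{eq:kernel} and integrate first in $z$. By the formula for the Gaussian moment generating function, the left-hand side equals
\[
\int_0^\infty e^{-rt}\,e^{\xi\cdot y'+\|\xi\|^2t/2}\,\frac{e^{-(b-y_d)^2/(2t)}}{\sqrt{2\pi t}}\,dt.
\]
Since $2r-\|\xi\|^2=\kappa^2$, this is $e^{\xi\cdot y'}e^{-\kappa(b-y_d)}/\kappa$ by (F1).
\end{proof}

\begin{theorem}\label{thm:main}
Let $C\subseteq\R^d$ be bounded and measurable, let $S=C^c$, and let $f$ be integrable on $C$.
\begin{enumerate}[\rm (i)]
\item The Martin kernel equation \eqref{eq:martin} holds if and only if $f_C=0$ on $\R^d\setminus\conv(C)$. In particular, \eqref{eq:green} implies \eqref{eq:martin}.
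\item If \eqref{eq:martin} holds and $f$ is bounded on $C$, then $f_C=0$ on the closure of each unbounded component of the interior of $S$. In particular, \eqref{eq:green} then holds if $S$ is a closed domain.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take any orthonormal coordinates and any $b$ such that $\conv(C)\subseteq\{y_d<b\}$. Multiplying \eqref{eq:plane} by $f(y)$ and integrating over $C$ gives
\begin{equation}\label{eq:key}
\int_{\R^{d-1}}e^{\xi\cdot z}f_C(z,b)\,dz=\frac{e^{-\kappa b}}{\kappa}\,M_C(\xi,\kappa)
\end{equation}
for $\|\xi\|^2<2r$ and $\kappa=\sqrt{2r-\|\xi\|^2}$. The same computation with $|f|$ gives a finite value. This justifies the use of Fubini's theorem and shows that the integral in \eqref{eq:key} converges absolutely.

If \eqref{eq:martin} holds, then \eqref{eq:key} and (F2) show that the continuous function $f_C(\cdot,b)$ is zero. By separation, every point outside $\conv(C)$ lies on such a hyperplane $\{x_d=b\}$. Hence $f_C=0$ outside $\conv(C)$.

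Conversely, suppose that $f_C=0$ outside $\conv(C)$ and let $a\in B_{2r}$. Choose the last axis in the direction of $a$ and take $b$ large. Then \eqref{eq:key} with $\xi=0$ gives $M_C(a)=0$.

(ii) Let $D$ be an unbounded component of the interior of $S$. By (i), $f_C$ vanishes on the nonempty open set $D\setminus\conv(C)$. By (F3) it is analytic on $D$ and continuous on $\overline D$, so it vanishes on $\overline D$.
\end{proof}

Part (i) contains \cite[Theorem 3.5]{CCMS} and the first assertion of \cite[Theorem 3.7]{CCMS}, without their smoothness assumptions. Integrability of $f$ is implicit in \eqref{eq:green}, because $G_r(x,\cdot)$ is bounded away from zero on $C$. Part (ii) is the corrected second assertion of \cite[Theorem 3.7]{CCMS}. The corresponding form of \cite[Corollary 3.8]{CCMS} follows at once.

\begin{corollary}\label{cor:same}
Let $g\in C^2(\R^d)$ and $f=(r-\LL)g$, and let $\SP$ be a class of closed domains with bounded complements. Then \eqref{eq:green} and \eqref{eq:martin} have the same solutions $S\in\SP$. In particular, if $\Stop$ is the only solution in $\SP$ of one equation, it is the only solution in $\SP$ of the other.
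\end{corollary}

\begin{proof}
The function $f$ is bounded on bounded sets, so both parts of Theorem \ref{thm:main} apply to every $S\in\SP$.
\end{proof}

\begin{remark}
Lemma \ref{lem:plane} has a probabilistic meaning. The function $x\mapsto e^{a\cdot(x-y)}G_r(x,y)$ is the undiscounted Green kernel of a Wiener process with drift $a$ started at $y$. The lemma says that its last coordinate, which has drift $\kappa$, has mean occupation density $1/\kappa$ at every level above its starting point.
\end{remark}

\begin{remark}
The argument also applies to some unbounded sets, a case raised in \cite[Remark 3.9]{CCMS}. Let $C\subseteq\{y_d\le b_0\}$ be measurable. Suppose that $M_C(a)$ converges absolutely for all $a$ in a nonempty relatively open subset $A$ of $B_{2r}\cap\{a_d>0\}$. Then \eqref{eq:key} holds, with the same proof, for $(\xi,\kappa)\in A$ and $b>b_0$. By (F2) and Fubini's theorem, $M_C=0$ on $A$ if and only if $f_C=0$ almost everywhere on $\{x_d>b_0\}$.
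\end{remark}

\subsection{Uniqueness of the stopping set}

Like its model in \cite{CCMS}, Corollary \ref{cor:same} takes uniqueness for one of the equations as a hypothesis. For completeness we also prove uniqueness itself. As in \cite[Theorem 2.5]{CCMS}, the starting point is the pair of representations $g=\int_{\R^d}G_r(\cdot,y)f(y)\,dy$ and $V=\int_{\Stop}G_r(\cdot,y)f(y)\,dy$, of which we need only the difference. The comparison argument is taken from that theorem and goes back to Peskir \cite{P}. The Martin kernel equation reduces its last step to a subtraction.

\begin{proposition}\label{prop:unique}
Let $f$ be continuous, and let $\SP$ be the class of closed domains $U$ with bounded complement such that $f>0$ on $U$. Suppose that $\Stop\in\SP$ and $g-V=f_{\Cont}$, where $\Cont=\Stop^c$. Then $\Stop$ is the unique solution of the Martin kernel equation in $\SP$.
\end{proposition}

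\begin{proof}
The set $\Stop$ solves \eqref{eq:green}, hence \eqref{eq:martin}. Let $U\in\SP$ also solve \eqref{eq:martin}. Put $\varphi=f(\mathbf 1_{\Stop}-\mathbf 1_U)$, which is bounded, and let $w=f_{U^c}-f_{\Cont}$ be its Green potential. By Theorem \ref{thm:main}, $w=V-g\ge0$ on $U$. For every stopping time $\tau$, the strong Markov property gives
\[
w(x)=\E_x\big(e^{-r\tau}w(W_\tau);\,\tau<\infty\big)+\E_x\int_0^\tau e^{-rt}\varphi(W_t)\,dt.
\]
Taking for $\tau$ the hitting time of $U$ shows that $w\ge0$ everywhere, since $\varphi\ge0$ outside $U$.

Next let $D$ be the interior of $\Stop$, let $\tau$ be the exit time from $D$, and take a distant point $x\in D\cap U$. Then $w(x)=0$ and $\varphi=f\mathbf 1_{U^c}\ge0$ on $D$. So almost surely $W$ spends no time in the open set $D\setminus U$ before $\tau$. As $D$ is connected, $W$ enters any given nonempty open subset of $D$ before $\tau$ with positive probability. Thus $D\subseteq U$, and so $\Stop\subseteq U$.

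Subtracting the two Martin kernel equations now gives $\int_{U\setminus\Stop}e^{a\cdot y}f(y)\,dy=0$. The integrand is positive, so $U\setminus\Stop$ is a null set. The interior of $U$ is therefore contained in the closed set $\Stop$, and $U=\Stop$.
\end{proof}

\section{The connectedness assumption through examples}\label{sec:examples}

\subsection{Two counterexamples}

We show that ``closed domain'' in Theorem \ref{thm:main}(ii) cannot be replaced by ``closed and connected'', even for $f\in C^2(\R^2)$. We use the usual construction of nonradiating sources, cf.\ \cite{DW}. Let $u\in C^4(\R^2)$ have compact support, and suppose that $f=(r-\LL)u$ vanishes almost everywhere outside $C$. Integration by parts gives \eqref{eq:martin}, because $(r-\LL)e^{a\cdot y}=0$ for $a\in B_{2r}$. Dynkin's formula gives $f_C=u$. It remains to arrange that $u$ does not vanish on $S$.

\emph{The interior is connected but not dense.} Let $u$ be smooth, supported in the open unit disc, with $u(0)\ne0$. Let $C$ be this disc without the segment $[0,1)\times\{0\}$. Then $S$ is closed and connected and contains $0$, but $f_C(0)\neq0$.

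The same device applies to Corollary \ref{cor:same}. In the setting of Proposition \ref{prop:unique} with $d\ge2$, add to $\Stop$ a segment that joins it to a point of $\Cont$. The new set is closed and connected and still solves \eqref{eq:martin}. It does not solve \eqref{eq:green}, since $V>g$ at that point.

\emph{The interior is dense but not connected.} Here the failure is not confined to a null set. In polar coordinates $(\rho,\theta)$, let
\[
K=\{\rho\le1,\ |\theta|\le\pi/4\},\qquad C=\{0<\rho<2,\ |\theta|<\pi/2\}\setminus K.
\]
Then $S$ is the closure of its interior, and it is connected through the origin. The function $h=I_5(\sqrt{2r}\,\rho)\cos5\theta$, where $I_5$ is the modified Bessel function, solves $(r-\LL)h=0$. Put $u=\psi(\rho)\chi(\theta)h$, where $\psi$ and $\chi$ are smooth, $\psi=1$ on $[0,1]$, $\psi=0$ on $[2,\infty)$, $\chi=1$ for $|\theta|\le\pi/4$, and $\chi=0$ for $\pi/2\le|\theta|\le\pi$. The derivatives of $u$ of order $j$ are $O(\rho^{5-j})$ near the origin, so $u\in C^4(\R^2)$. The function $f$ vanishes in the interior of $S$, hence on $S$. However, $f_C=h\ne0$ almost everywhere on $K\subseteq S$.

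\subsection{The quadratic reward}

For quadratic rewards in the plane, the candidates in \cite[Section 4.2]{CCMS} are closed sets $U$ whose complement is bounded and star-shaped about the origin, and in which every point is the vertex of a (nondegenerate) cone contained in $U$. The cone condition makes the interior dense in $U$. Star-shapedness gives $tU\subseteq U$ for $t\ge1$, so each interior point is joined to the exterior of a large disc by a ray of interior points. These sets are therefore closed domains, and Corollary \ref{cor:same} applies to them.

\appendix
\section{Proofs of (F1), (F2) and (F3)}

\begin{proof}[Proof of \textup{(F1)}]
Both sides are continuous integrable functions of $s$ with Fourier transform $\omega\mapsto2/(\kappa^2+\omega^2)$.
\end{proof}

\begin{proof}[Proof of \textup{(F2)}]
Fix $\xi_0$ in the open set and $\eta\in\R^m$. The function $s\mapsto\int e^{(\xi_0+s\eta)\cdot z}v(z)\,dz$ is holomorphic in some strip $|\operatorname{Re}s|<\varepsilon$ and vanishes at its real points. It therefore vanishes at $s=i$. So the integrable function $e^{\xi_0\cdot z}v(z)$ has Fourier transform zero.
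\end{proof}

\begin{proof}[Proof of \textup{(F3)}]
Let $x_0$ have distance at least $3\delta>0$ from $C$. For $x\in\mathbb C^d$ with $\|x-x_0\|<\delta$ and for $y\in C$,
\[
\operatorname{Re}\sum_j(x_j-y_j)^2=\|\operatorname{Re}x-y\|^2-\|\operatorname{Im}x\|^2\ge3\delta^2.
\]
Thus \eqref{eq:kernel}, with this sum in place of $\|x-y\|^2$, is holomorphic in $x$ and bounded uniformly in $x$ and $y$. Integrating against $f$ extends $f_C$ holomorphically near $x_0$. If $f$ is bounded on $C$, then $f_C$ is the convolution of the integrable function $G_r(\cdot,0)$ with a bounded function, so it is continuous.
\end{proof}

\end{document}
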